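\documentclass[journal,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{define}{Definition}
\newtheorem{note}{Note}

\newcommand{\code}{\mathcal C}
\newcommand{\dual}{\mathcal C^\perp}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{A One-Row Proof of the Upper Bound on the\\ Stopping Redundancy Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\ell$-th stopping redundancy of a binary linear code is the least number of parity checks that define the code and let an iterative decoder recover every uniquely decodable pattern of at most $\ell$ erasures. Yakimenka, Skachek, Bocharova and Kudryashov bounded it in terms of the stopping sets of an arbitrary initial matrix, which they extended first at random and then greedily. In this work, the same bound is derived from one observation: while a relevant stopping set remains, some row can be adjoined without increasing the bound itself. The proof uses a single average over a single row. The argument also reduces the rank deficiency term to one in a wide range of parameters.
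\end{abstract}

\section{Introduction}
\IEEEPARstart{I}{terative} decoding over the binary erasure channel (BEC) repeatedly solves a parity check that contains exactly one erased symbol. It is faster than maximum-likelihood (ML) decoding, but it halts when the remaining erasures form a \emph{stopping set}~\cite{di}. Redundant checks remove stopping sets, and one would like to know how many checks are needed.

In~\cite{sv}, this question was posed for sets smaller than the minimum distance $d$, and the answer was named the \emph{stopping redundancy}. A hierarchy indexed by the size of the sets was defined in~\cite{hehn}. Decodable patterns of size $d$ and above were treated in~\cite{ht,hsml}. A probabilistic upper bound was given in~\cite{hs} and sharpened in~\cite{hsv}, and prescribed initial rows were allowed in~\cite{ys}. Bounds based on hypergraph covering appear in~\cite{aa}.

In~\cite[Thm.~2]{ysbk}, Yakimenka, Skachek, Bocharova and Kudryashov obtained a bound for every binary linear code and every level $\ell\le n-k$ of the hierarchy. Their proof, the simplest one known to us, follows~\cite{hsv,ys} and builds a matrix in two stages. First, a block of rows is sampled without replacement and analyzed through a ratio of binomial coefficients. Then, a second averaging argument is iterated until no coverable stopping set of size up to $\ell$ is left.

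In this work, we replace both stages by an extremal choice. We view the bound as a function of the initial matrix and take a maximal extension for which it has not increased. The key observation is that, if a relevant stopping set remains, the minimum in the bound is attained at a \emph{positive} value of its parameter $t$. One unit of $t$ can then be exchanged for one more row, contrary to maximality. No block of rows is sampled, no binomial identity is needed, and there is no greedy stage to analyze.

The exchange is a step of the method of conditional expectations, which goes back to Erd\H{o}s and Selfridge~\cite{es}; see~\cite{sc} for its use with covering arrays. The count of covering rows and the final completion of the rank are shared with~\cite{hs,ysbk}. We prove both directly, so no outside result is used.

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:main} contains the theorem and its proof. Consequences are drawn in Section~\ref{sec:cons}, and Section~\ref{sec:concl} is a summary.

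\section{Preliminaries}\label{sec:prelim}
\subsection{Notations}
Throughout, $\code$ is a binary linear $[n,k,d]$ code, $r\triangleq n-k$ is the dimension of its dual $\dual$, and $\dual_0\triangleq\dual\setminus\{0\}$. We identify a matrix whose rows are distinct words of $\dual_0$ with the set of its rows. It is a parity-check matrix of $\code$ when its rank is $r$.

\subsection{Coverable Stopping Sets and Stopping Redundancy}
\begin{define}[\cite{di,sv}]
Let $\cS$ be a nonempty set of coordinates. A word \emph{covers} $\cS$ if its restriction to $\cS$ has weight one. If no row of a matrix covers $\cS$, then $\cS$ is a \emph{stopping set} of that matrix.
\end{define}

\begin{define}[{\cite[Secs.~I, III-B, IV-A]{ysbk}}]\label{def:cov}
A set $\cS$ is \emph{coverable} if no nonzero word of $\code$ has its support inside $\cS$. For $1\le\ell\le r$, the \emph{$\ell$-th stopping redundancy} $\rho_\ell(\code)$ is the least number of rows in a parity-check matrix of $\code$ without coverable stopping sets of size at most $\ell$.
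\end{define}

Thus, $\cS$ is coverable exactly when it indexes linearly independent columns of a parity-check matrix, that is, when the ML decoder can recover the erasure of $\cS$ (see also the Appendix). In that case, restriction to $\cS$ is a linear map of $\dual$ \emph{onto} $\mathbb F_2^{\cS}$. Counting the preimages of the unit vectors, we see that
\begin{equation}\label{eq:count}
\text{a coverable set of size $i$ is covered by exactly $i\,2^{r-i}$ words of $\dual_0$.}
\end{equation}

\section{Upper Bound on Stopping Redundancy}\label{sec:main}
\subsection{The Bound for General Codes}
For positive integers $i\le r$ and $j$, put
\begin{equation}\label{eq:pi}
\pi(r,i,j)\triangleq 1-\frac{i\,2^{r-i}}{2^r-j}\qquad\text{if } j\le 2^r-i\,2^{r-i},
\end{equation}
and $\pi(r,i,j)\triangleq0$ for larger $j$. Then $0\le\pi<1$, and $\pi$ is non-decreasing in $i$ because $i\,2^{-i}$ is non-increasing.

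\begin{thm}[{\cite[Thm.~2]{ysbk}}]\label{thm:main}
Let $1\le\ell\le r$. Suppose that $H^{(\tau)}\subseteq\dual_0$ has $\tau$ rows and $u_i$ coverable stopping sets of size $i$. Define
\begin{gather}
\cD_t=\sum_{i=1}^{\ell}u_i\prod_{j=\tau+1}^{\tau+t}\pi(r,i,j),\label{eq:D}\\
P_{t,0}=\lfloor\cD_t\rfloor,\qquad
P_{t,j}=\big\lfloor\pi(r,\ell,\tau+t+j)\,P_{t,j-1}\big\rfloor\quad(j\ge1),\label{eq:P}
\end{gather}
and set $\kappa_t=\min\{j\ge0:P_{t,j}=0\}$ and $\Delta=r-\max\{\rank H^{(\tau)},\ell\}$. Then
\[
\rho_\ell(\code)\le\tau+\min_{0\le t<2^r-\tau}\{t+\kappa_t\}+\Delta .
\]
\end{thm}

\begin{IEEEproof}
For $A\subseteq\dual_0$, let $u_i(A)$, $\cD_t(A)$, $P_{t,j}(A)$ and $\kappa_t(A)$ be the above quantities with $A$ in place of $H^{(\tau)}$, and put
\[
\beta(A)\triangleq|A|+\min_{0\le t<2^r-|A|}\{t+\kappa_t(A)\}.
\]
Choose a maximal $A\supseteq H^{(\tau)}$ with $\beta(A)\le\beta(H^{(\tau)})$, and let $a=|A|$. We claim that the number $\cD_0(A)$ of its coverable stopping sets of size at most $\ell$ is zero.

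Suppose that there is such a set, of size $i$. The $i\,2^{r-i}$ words in~\eqref{eq:count} are all among the $2^r-a-1$ words $h\in\dual_0\setminus A$. Hence $a+1<2^r$, and the set remains a stopping set of $A\cup\{h\}$ for exactly a fraction $\pi(r,i,a+1)$ of these $h$.

The minimum in $\beta(A)$ is attained at some $t\ge1$. Indeed, $\cD_1(A)\le\pi(r,\ell,a+1)\,\cD_0(A)$ and $\cD_0(A)$ is a positive integer, so $P_{1,0}(A)\le P_{0,1}(A)$. From these two values, \eqref{eq:P} continues with the same nonnegative multipliers, and therefore $1+\kappa_1(A)\le\kappa_0(A)$.

For this $t$, the average of $\cD_{t-1}(A\cup\{h\})$ over $h\in\dual_0\setminus A$ is
\begin{equation}\label{eq:avg}
\sum_{i=1}^{\ell}u_i(A)\,\pi(r,i,a+1)\prod_{j=a+2}^{a+t}\pi(r,i,j)=\cD_t(A).
\end{equation}
So some $h$ has $\cD_{t-1}(A\cup\{h\})\le\cD_t(A)$. The multipliers in~\eqref{eq:P} again agree, since $(a+1)+(t-1)=a+t$. Hence $\kappa_{t-1}(A\cup\{h\})\le\kappa_t(A)$, which gives $\beta(A\cup\{h\})\le\beta(A)$. This contradicts maximality and proves the claim.

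Finally, take a coverable set of size $\ell$, which exists since $\ell\le r$. The columns of $A$ that it indexes are independent, because a nonempty subset of them with zero sum would form a coverable stopping set. Thus $\rank A\ge\max\{\rank H^{(\tau)},\ell\}$, and at most $\Delta$ more rows raise the rank to $r$. Since $|A|\le\beta(A)\le\beta(H^{(\tau)})$, the theorem follows.
\end{IEEEproof}

\begin{note}
In~\cite{ysbk}, formula~\eqref{eq:pi} is also used where it is negative. This gives the same $\cD_t$ and $\kappa_t$, because a zero factor always comes first. Indeed, if $u_i>0$, then $\tau+1\le2^r-i\,2^{r-i}$ by~\eqref{eq:count}, and~\eqref{eq:pi} vanishes at $j=2^r-i\,2^{r-i}$. Similarly, if $\cD_t>0$, then $\tau+t<2^r-i\,2^{r-i}\le2^r-\ell\,2^{r-\ell}$ for some $i$, so~\eqref{eq:P} reaches zero before it meets a negative multiplier.
\end{note}

\begin{note}
Every set of size less than $d$ is coverable. Hence the case $\ell=d-1$ is the bound on the stopping redundancy in~\cite[Thm.~1]{ysbk}, with nonzero initial rows as in the proof given there.
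\end{note}

\subsection{Example: the $[7,4,3]$ Hamming Code}
Let $\ell=r=3$, and let the columns of $H^{(3)}$ be the nonzero binary triples. There are three coverable stopping sets, each made of the column $111$ and two columns of weight two. Thus $\cD_1=3\,\pi(3,3,4)=3/4$, and the theorem gives $\rho_3\le4$. Four words can be adjoined. Each sum of two rows leaves one of these sets, and the sum of all three rows leaves none. The average is $3/4$, as in~\eqref{eq:avg}.

\section{ML Performance and Further Bounds}\label{sec:cons}
\subsection{Achieving ML Performance}
\begin{cor}[{\cite[Cor.~1]{ysbk}}]
Some parity-check matrix, whose number of rows is at most the bound of Theorem~\ref{thm:main} for $\ell=r$, makes the iterative and ML decoders fail on the same erasure patterns.
\end{cor}
\begin{IEEEproof}
Take a matrix attaining $\rho_r(\code)$. If the erased set is not coverable, both decoders fail. Otherwise, all its subsets are coverable and of size at most $r$. None of them is a stopping set, so both decoders succeed.
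\end{IEEEproof}

The bound that is linear in the $u_i$, which is used in~\cite{ysbk} for ensemble averages, needs no separate construction.

\begin{cor}[{cf.~\cite[Thm.~3]{ysbk}}]
If a parity-check matrix $H\subseteq\dual_0$ has $m$ rows and $u_i$ coverable stopping sets of size $i$, then for every integer $t\ge0$,
\[
\rho_\ell(\code)\le m+t+\sum_{i=1}^{\ell}u_i\prod_{j=m+1}^{m+t}\pi(m,i,j).
\]
\end{cor}
\begin{IEEEproof}
By~\eqref{eq:count}, $\rho_\ell(\code)\le|\dual_0|<2^r$, so we may assume that $t<2^r-m$. Apply Theorem~\ref{thm:main} to $H$, for which $\Delta=0$. The integers in~\eqref{eq:P} decrease strictly until they vanish, so $\kappa_t\le\cD_t$. Moreover, $\pi(r,i,j)\le\pi(m,i,j)$ because $r\le m$.
\end{IEEEproof}

\subsection{The Rank Deficiency Term}
In~\cite{hsv,ys}, the rank deficiency is added to the number of stopping sets. This avoids the term $\Delta$, provided that $(r-1)(d-1)\le2^{d-1}$. If we count hyperplanes instead, no condition on the code is required.

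\begin{cor}
In the setting of Theorem~\ref{thm:main}, if $r-\rank H^{(\tau)}\le t<2^r-\tau$, then $\rho_\ell(\code)\le\tau+t+\kappa_t+1$.
\end{cor}
\begin{IEEEproof}
Replace $u_1(A)$ by $2^{r-\rank A}-1$, the number of linear hyperplanes of $\dual$ that contain $A$, and mark the resulting quantities with primes. Exactly $2^{r-1}$ words lie outside a hyperplane, which is the count~\eqref{eq:count} for $i=1$. The maximality argument therefore applies unchanged. It gives a matrix with at most $\tau+t+\kappa'_t$ rows that lies in no hyperplane and has no coverable stopping sets of sizes $2,\dots,\ell$. This matrix has rank $r$, so it has none of size one either.

Since $\pi(r,1,j)\le1/2$, the assumption on $t$ gives $\cD'_t<\cD_t+1$. Hence $P'_{t,0}\le P_{t,0}+1$, and so $P'_{t,1}\le P_{t,0}$. As $\pi$ is non-increasing in its last argument, induction yields $P'_{t,j+1}\le P_{t,j}$ for all $j$. Thus $\kappa'_t\le\kappa_t+1$.
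\end{IEEEproof}

\section{Conclusions}\label{sec:concl}
The bound of~\cite{ysbk} does not increase when a suitable row is adjoined to an unfinished matrix. This property, which rests on the identity~\eqref{eq:avg}, proves the bound for every binary linear code, every initial matrix and every $\ell\le n-k$.

\appendix
This appendix concerns terminology and is not used in the proofs. Definition~\ref{def:cov} gives the meaning of ``coverable'' used in the introduction, the proofs and the computations of~\cite{ysbk}, as well as in~\cite{zhu}. Read literally, \cite[Def.~3]{ysbk} would also admit any dependent set that some dual codeword covers. This cannot be intended, since the theorem would then be false.

Take the $[15,11,3]$ Hamming code with $\ell=r=4$, $\tau=1$ and $t=11$. Each product in~\eqref{eq:D} has a zero factor at $j=8$, $10$ or $12$, and $\Delta=0$. The bound is therefore at most $12$, whatever the $u_i$ are. Now let $h,h'\in\dual_0$ be distinct. Their three common zeros form the support of a codeword. Let $\cS$ consist of these positions and one position where both words equal $1$. A dual codeword covering $\cS$ has even weight, hence weight zero, on the first three positions. It then lies in the span of $h$ and $h'$, and the fourth position shows that $\cS$ is covered by exactly $h$ and $h'$. A matrix covering all such sets omits at most one word of $\dual_0$, so it has at least $14$ rows.

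\end{document}
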